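\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\bE{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\bR{\mathbb{R}}
\newcommand\bX{\mathbb{X}}
\newcommand\bY{\mathbb{Y}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\fO{\mathbf{O}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cO{\mathcal{O}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\frH{\mathfrak{H}}
\newcommand\ext{\overline{\mathcal{O}}^c}
\newcommand\FL{\Delta^{\alpha/2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

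\begin{document}

\title[Non-local equations on non-smooth open sets]{The sharp range of weights for non-local elliptic and parabolic equations with exterior condition on non-smooth open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the equations
$$
\FL u=f \qquad\text{and}\qquad u_t=\FL u+f
$$
in an open set $\cO\subset\bR^d$, in the weighted Sobolev spaces $H^\gamma_{p,\theta}$ of any real order and with exterior data of any real order. Kim and Ryu did this for $C^{1,1}$ sets and $d-1<\theta<d-1+p$. We attach to an arbitrary open set an interval $I_p(\cO)$, defined through mean exit times, and prove their theorems for all $\theta\in I_p(\cO)$. If $\cO$ satisfies the interior corkscrew condition, the estimates fail for every other $\theta$.

For $C^1$, convex and vanishing Reifenberg flat sets, the whole range $(d-1,d-1+p)$ is admissible. For $d\geq2$, the weights admissible in every bounded Lipschitz open set are exactly those $\theta\in(d-1,d-1+p)$ for which
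$$
d-1\leq \theta-\tfrac12\min\{\alpha,d-1\}(p-2)\leq d-1+p.
$$
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the elliptic equation
\begin{equation}\label{ell}
\begin{cases}
\FL u(x)=f(x), & x\in\cO,\\
u(x)=g(x), & x\in\ext,
\end{cases}
\end{equation}
and the parabolic equation
\begin{equation}\label{par}
\begin{cases}
\partial_tu(t,x)=\FL u(t,x)+f(t,x), & (t,x)\in(0,T)\times\cO,\\
u(0,x)=u_0(x), & x\in\cO,\\
u(t,x)=g(t,x), & (t,x)\in(0,T)\times\ext,
\end{cases}
\end{equation}
on an open set $\cO\subset\bR^d$ with irregular boundary. Here $\alpha\in(0,2)$ and
$$
\FL u(x)=c_d\lim_{\varepsilon\downarrow0}\int_{|y|>\varepsilon}\frac{u(x+y)-u(x)}{|y|^{d+\alpha}}\,dy
$$
is the operator with symbol $-|\xi|^\alpha$.

Put $d_x=\dist(x,\partial\cO)$. We work in the spaces $H^\gamma_{p,\theta,\sigma}$, whose norm for $\gamma=0,1,2,\dots$ is that of the functions $d_x^kD^ku$, $k\leq\gamma$, in $L_p(d_x^{\theta-d}(1+d_x)^\sigma dx)$. For a bounded $C^{1,1}$ open set, Kim and Ryu \cite{KR} proved that \eqref{ell} is uniquely solvable and
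\begin{equation}\label{intro est}
\|u\|_{H^{\gamma+\alpha}_{p,\theta-\alpha p/2,0}(\cO)}\leq N\Big(\|f\|_{H^\gamma_{p,\theta+\alpha p/2,0}(\cO)}+\|g\|_{H^\lambda_{p,\theta-\alpha p/2,\sigma}(\ext)}\Big)
\end{equation}
whenever $\gamma,\lambda\in\bR$, $d-1<\theta<d-1+p$ and $\sigma>-\theta-\alpha p/2$. They also treated \eqref{par} and the half space. Their range of $\theta$ reflects the decay rate $d_x^{\alpha/2}$ of the Dirichlet heat kernel. On a rough set no single decay rate exists.

We show that the range is governed by one function. Let $h(x,r)$ be $r^{-\alpha}$ times the mean exit time from $\cO\cap B_r(x)$ of the $\alpha$-stable process started at $x$. Let $\beta_\cO(q)$ be the supremum of those $\beta$ for which the averages of $h(x,r)^q(r/d_x)^\beta$ over boundary balls of radius $r$ are uniformly bounded (see Definition \ref{def beta}). Set
\begin{equation}\label{Ip}
I_p(\cO):=\Big(d+\frac{\alpha p}2-\beta_\cO(p),\ d-\frac{\alpha p}2+(p-1)\beta_\cO(p')\Big),\qquad p'=\frac p{p-1}.
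\end{equation}
The results are as follows.

\begin{enumerate}[$(i)$]
\item On every open set, \eqref{ell} and \eqref{par} are uniquely solvable for $\theta\in I_p(\cO)$, and \eqref{intro est} and its parabolic version hold for all $\gamma,\lambda\in\bR$ (Theorems \ref{thm par} and \ref{thm ell}).

\item If $\cO$ satisfies the interior corkscrew condition, then for $\theta\notin I_p(\cO)$, including the two endpoints, even the zero-th order estimates fail (Theorem \ref{thm nec}). The boundary may be fractal.

\item $I_p(\cO)\supset(d-1,d-1+p)$ if $\cO$ is convex, or bounded and $C^1$, or more generally bounded and flat from outside (Theorem \ref{thm flat}). The two main theorems of \cite{KR} are special cases.

\item We compute the intersection of the intervals $I_p(\cO)$ over all bounded Lipschitz open sets (Theorem \ref{thm lip}). We also deduce estimates without weights on $\bR^d$ (Corollary \ref{cor}).
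\end{enumerate}

We turn to earlier work. The weighted theory with $g=0$ on $C^{1,1}$ sets is due to Choi, Kim and Ryu \cite{CKR}. Dong and Ryu \cite{DR} treated $C^{1,\tau}$ sets with $g=0$ and $\gamma=0$. They obtained the full range of $\theta$ if the set is also convex, and $d-\alpha/2<\theta<d-\alpha/2+\alpha p/2$ otherwise. See \cite{KR2} for stochastic equations on $C^{1,\tau}$ sets, and \cite{AG,Gr} for spaces without weights. Almost optimal boundary regularity for elliptic equations in $C^1$ and Reifenberg flat domains can be found in \cite{RS,BKS}. For the Laplacian, the models for our results are \cite{JK,KK,Seo}.

The closest results on Lipschitz domains are elliptic. Borthagaray and Nochetto \cite{BN} proved sharp $L_2$-based Besov regularity. Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR} proved a Dahlberg theorem, a square estimate for the Green function on level sets of $d_x$, and solvability for exterior data in weighted $L_q$ spaces, $q>2-\varepsilon$. Ma and Yang \cite{MY} found the optimal estimates of $u$ in $W^{t,p}(\bR^d)$, $t\geq\alpha/2$, for $f\in L_q(\cO)$ and $g=0$. The threshold in Theorem \ref{thm lip} corresponds to theirs, and their counterexamples, like ours, are built on Cantor sets and sectors. To our knowledge $(i)$ and $(ii)$ are new. So are, already on Lipschitz or $C^1$ sets, the parabolic theory and the solvability in the whole scale $H^\gamma_{p,\theta}$ with distributional exterior data. The papers \cite{DR,CFR} cover more general stable operators, which we do not consider.

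The proof uses no heat kernel or Poisson kernel estimate for $\cO$. The exterior datum is converted into a smooth free term, and Minkowski's inequality reduces the zero-th order parabolic estimate to the elliptic one. The Green operator is then bounded from both sides in terms of $h$. This last step follows the factorization idea of Bogdan, Kulczycki and Kwa\'snicki \cite{BKK} (see also \cite{BGR}). The passage to arbitrary $\gamma$ by localization and duality is adapted from \cite{Kr,KR}.

\section{Main results}

Throughout, $d\geq1$, $\cO\neq\bR^d$ is a nonempty open set, $R:=\diam\cO\in(0,\infty]$, $\Omega:=\bR^d\setminus\partial\cO$, $p\in(1,\infty)$ and $T\in(0,\infty)$. Positive constants $N,c$ may depend on $\cO$, $d$ and the exponents involved, but never on $T$. We write $a\approx b$ if $ca\leq b\leq Na$. The function $x\mapsto d_x$ is denoted by $\psi$, and points are written as $x=(x',x^d)$.

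\subsection{Function spaces}

Fix a Whitney covering of $\Omega$ by balls $Q_j=B_{r_j}(x_j)$ with $r_j=d_{x_j}/10$. Thus each $5Q_j$ meets at most $N(d)$ balls $5Q_k$, and $r_k\approx r_j$ for these. Take $\zeta_j\in C_c^\infty(2Q_j)$ with $\sum_j\zeta_j=1$ on $\Omega$ and $|D^n\zeta_j|\leq N(n)r_j^{-n}$. Fix $\chi\in C_c^\infty(B_4(0))$ equal to $1$ on $B_3(0)$, and put $\chi_j=\chi((\cdot-x_j)/r_j)$.

Let $H^\gamma_p$ and $B^\gamma_p=B^\gamma_{p,p}$ be the Bessel potential and Besov spaces on $\bR^d$, and write $\|v\|_{\gamma,j}:=\|v(x_j+r_j\cdot)\|_{H^\gamma_p}$. For $\fO=\cO$ or $\ext$, the space $H^\gamma_{p,\theta,\sigma}(\fO)$ consists of the distributions $u$ on $\fO$ with
$$
\|u\|^p_{H^\gamma_{p,\theta,\sigma}(\fO)}:=\sum_{x_j\in\fO}r_j^\theta(1+r_j)^\sigma\|\zeta_ju\|_{\gamma,j}^p<\infty .
$$
We omit $\sigma$ when it is zero. Using $B^\gamma_p$ instead of $H_p^\gamma$ defines $B^\gamma_{p,\theta}(\fO)$. By the localization principle \cite[Theorem 2.4.7]{Tr}, these are the spaces of \cite{Kr,Lo,KR}. We use the following standard facts, which need no regularity of the boundary (see \cite{Lo}).
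\begin{itemize}
\item For $\gamma=0,1,2,\dots$ the norm is equivalent to the one in the introduction.
\item $C_c^\infty(\fO)$ is dense, and the dual space is $H^{-\gamma}_{p',\theta',\sigma'}(\fO)$, where $\theta/p+\theta'/p'=d$ and $\sigma/p+\sigma'/p'=0$.
\item By bounded overlap,
\begin{equation}\label{synth}
\Big\|\sum_{x_j\in\cO}\chi_jv_j\Big\|^p_{H^\gamma_{p,\theta}(\cO)}\leq N\sum_{x_j\in\cO}r_j^\theta\|v_j\|^p_{\gamma,j}.
\end{equation}
\end{itemize}

For given $p,\theta,\sigma$ we abbreviate
\begin{gather*}
\cX^\gamma=H^\gamma_{p,\theta-\alpha p/2}(\cO),\qquad \cY^\gamma=H^\gamma_{p,\theta+\alpha p/2}(\cO),\\
\cZ^\lambda=H^\lambda_{p,\theta-\alpha p/2,\sigma}(\ext),\qquad \cU^\gamma=B^{\gamma-\alpha/p}_{p,\theta-\alpha p/2+\alpha}(\cO),
\end{gather*}
and $\bX^\gamma=L_p((0,T);\cX^\gamma)$, $\bY^\gamma=L_p((0,T);\cY^\gamma)$. A subscript $*$ means that $(p,\theta)$ is replaced by $(p',\theta')$. Hence $(\cX^\gamma)^*=\cY_*^{-\gamma}$ and $(\cY^\gamma)^*=\cX_*^{-\gamma}$.

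The Banach space $\frH^\gamma=\frH^\gamma_{p,\theta}(\cO,T)$ consists of those $u\in\bX^\gamma$ for which there are $u(0)\in\cU^\gamma$ and $u_t\in\bY^{\gamma-\alpha}$ such that
$$
(u(t),\phi)=(u(0),\phi)+\int_0^t(u_t(s),\phi)\,ds,\qquad t<T,\quad\phi\in C_c^\infty(\cO).
$$
Its norm is $\|u\|_{\bX^\gamma}+\|u_t\|_{\bY^{\gamma-\alpha}}+\|u(0)\|_{\cU^\gamma}$.

Let $(X_t,\bP_x)$ be the L\'evy process generated by $\FL$, and let $\tau_U=\inf\{t\geq0:X_t\notin U\}$.

\begin{defn}\label{def beta}
For $r>0$ put
$$
h(x,r):=\begin{cases} r^{-\alpha}\,\bE_x\tau_{\cO\cap B_r(x)}, & x\in\cO,\\ (1\wedge (d_x/r))^\alpha, & x\in\ext.\end{cases}
$$
For $q\in(1,\infty)$, $\beta_\cO(q)$ is the supremum of all $\beta\in\bR$ for which there is $N$ such that
\begin{equation}\label{cond}
\int_{\Omega\cap B_r(z)}h(x,r)^q\Big(\frac r{d_x}\Big)^\beta dx\leq Nr^d,\qquad z\in\partial\cO,\quad 0<r<R.
\end{equation}
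The open, possibly empty, interval $I_p(\cO)$ is given by \eqref{Ip}.
\end{defn}

It is convenient to set $b=d+\alpha p/2-\theta$ and $b'=d+\alpha p'/2-\theta'$. Then
\begin{gather}
\frac bp+\frac{b'}{p'}=\alpha,\qquad \|u\|^p_{\cX^0}\approx\int_\cO|u|^p\psi^{-b},\qquad \|f\|_{\cY^0}^p\approx\int_\cO|f|^p\psi^{\alpha p-b},\label{bb}\\
\theta\in I_p(\cO)\iff b<\beta_\cO(p)\ \text{and}\ b'<\beta_\cO(p')\iff\theta'\in I_{p'}(\cO).\label{selfdual}
\end{gather}
We always assume that
\begin{equation}\label{sigma}
\sigma>-\theta-\alpha p/2\ \text{ if $\cO$ is bounded},\qquad\sigma=0\ \text{ otherwise}.
\end{equation}
The next lemma, proved in Section \ref{sec spaces}, gives a meaning to the equations.

\begin{lem}\label{lem op}
Let $\theta\in I_p(\cO)$ and $\gamma,\lambda\in\bR$. For $\phi\in C_c^\infty(\cO)$, the restrictions of $\FL\phi$ to $\cO$ and $\ext$ belong to $(\cX^{\gamma+\alpha})^*$ and $(\cZ^\lambda)^*$, respectively. The formulas
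$$
(Lu,\phi):=(u,\FL\phi)_\cO,\qquad (Eg,\phi):=(g,\FL\phi)_{\ext}
$$
define bounded operators $L:\cX^{\gamma+\alpha}\to\cY^\gamma$ and $E:\cZ^\lambda\to\cY^\gamma$.
\end{lem}

\begin{defn}
We identify a solution with its restriction to $\cO$. A weak solution of \eqref{par} is an element $u\in\frH^{\gamma+\alpha}$ with $u(0)=u_0$ and $u_t=Lu+Eg+f$. A weak solution of \eqref{ell} is an element $u\in\cX^{\gamma+\alpha}$ with $Lu+Eg=f$.
\end{defn}

This is the notion used in \cite{KR}. If $\partial\cO$ has positive measure, it amounts to prescribing $u=0$ on $\partial\cO$.

\subsection{Statement of the results}

\begin{thm}[Parabolic case]\label{thm par}
Let $\theta\in I_p(\cO)$ and $\gamma,\lambda\in\bR$, and assume \eqref{sigma}. For all $u_0\in\cU^{\gamma+\alpha}$, $f\in\bY^\gamma$ and $g\in L_p((0,T);\cZ^\lambda)$, problem \eqref{par} has exactly one weak solution $u\in\frH^{\gamma+\alpha}$. It satisfies
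$$
\|u\|_{\frH^{\gamma+\alpha}}\leq N\big(\|u_0\|_{\cU^{\gamma+\alpha}}+\|f\|_{\bY^\gamma}+\|g\|_{L_p((0,T);\cZ^\lambda)}\big)
$$
with $N=N(d,p,\alpha,\gamma,\lambda,\theta,\sigma,\cO)$.
\end{thm}

\begin{thm}[Elliptic case]\label{thm ell}
Under the same assumptions, for all $f\in\cY^\gamma$ and $g\in\cZ^\lambda$, problem \eqref{ell} has exactly one weak solution $u\in\cX^{\gamma+\alpha}$. It satisfies \eqref{intro est}.
\end{thm}

For the converse we introduce
$$
P_tf(x)=\bE_x[f(X_t);t<\tau_\cO],\quad Gf=\int_0^\infty P_tf\,dt,\quad \cT f(t)=\int_0^tP_{t-s}f(s)\,ds .
$$
If $f$ is a test function and $u_0=g=0$, the solutions in the two theorems are $\cT f$ and $-Gf$. We say that $\cO$ satisfies the \emph{interior corkscrew condition} if there is $\kappa\in(0,1)$ such that $\cO\cap B_r(z)$ contains a ball of radius $\kappa r$ for all $z\in\partial\cO$ and $0<r<R$.

\begin{thm}[Sharpness]\label{thm nec}
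Let $\cO$ satisfy the interior corkscrew condition, and let $\theta\in\bR$. The following are equivalent.
\begin{enumerate}[$(a)$]
\item $\theta\in I_p(\cO)$.
\item There is $N$ such that $\|Gf\|_{\cX^0}\leq N\|f\|_{\cY^0}$ for all $f\in C_c^\infty(\cO)$.
\item There is $N$ such that $\|\cT f\|_{\bX^0}\leq N\|f\|_{\bY^0}$ for all $T$ and all $f\in C_c^\infty((0,T)\times\cO)$.
\end{enumerate}
\end{thm}

We call $\cO$ \emph{flat from outside} if for every $\eta>0$ there is $r_\eta>0$ with the following property: for all $z\in\partial\cO$ and $0<r\leq r_\eta$ there is a unit vector $e$ such that
\begin{equation}\label{flat}
\cO\cap B_r(z)\subset\{x:(x-z)\cdot e>-\eta r\}.
\end{equation}
Conditions of this kind are used for the Laplacian in \cite{Seo}. Examples are bounded $C^1$ sets, vanishing Reifenberg flat sets, and sets with the uniform exterior ball condition, which may have outward cusps. Convex sets satisfy \eqref{flat} for all $r$.

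\begin{thm}[Flat sets]\label{thm flat}
If $\cO$ is convex, or bounded and flat from outside, then $(d-1,d-1+p)\subset I_p(\cO)$.
\end{thm}

A bounded open set is \emph{Lipschitz} if there are $r_0>0$ and $M\geq1$ such that, for each $z\in\partial\cO$, in suitable orthonormal coordinates centered at $z$, the set $\cO$ coincides in $B_{r_0}(0)$ with $\{x^d>\varphi(x')\}$, where $\varphi$ is $M$-Lipschitz on $\bR^{d-1}$.

\begin{thm}[Lipschitz sets]\label{thm lip}
Let $d\geq2$, $m:=\frac12\min\{\alpha,d-1\}$ and
$$
\Theta_p:=(d-1,\,d-1+p)\cap[\,d-1+m(p-2),\ d-1+p+m(p-2)\,].
$$

(i) Every bounded Lipschitz open set satisfies $\Theta_p\subset I_p(\cO)\subset(d-1,d-1+p)$. In particular, $I_2(\cO)=(d-1,d+1)$.

(ii) For each $\theta\notin\Theta_p$ there is a bounded Lipschitz domain with $\theta\notin I_p(\cO)$.
\end{thm}

\begin{rem}
$(i)$ In Theorem \ref{thm nec}, suppose that $\cO$ is bounded and that $I_p(\cO)$ contains a point $\theta_0$. Then for $\theta\notin I_p(\cO)$ the conclusions of Theorems \ref{thm par} and \ref{thm ell} are false, already for $\gamma=0$ and $u_0=g=0$. Indeed, the spaces for $\theta$ and $\theta_0$ are nested. If the conclusions held, uniqueness in the larger space would force the solution for a test function $f$ to be $\cT f$ or $-Gf$, and $(c)$ or $(b)$ would follow.

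$(ii)$ Suppose that $\cO$ is bounded and has corkscrew balls on both sides of the boundary, as the Koch snowflake does. Then $d+\alpha(p-2)/2\in I_p(\cO)$. Indeed, $\int_{\ext}|x-y|^{-d-\alpha}dy\geq cd_x^{-\alpha}$ on $\cO$, so $G\psi^{-\alpha}\leq N$ by \eqref{IW} below. H\"older's inequality and the symmetry of $G$ give
$$
\int_\cO|Gf|^p\psi^{-\alpha}\leq N\int_\cO G(|f|^p\psi^{\alpha p-\alpha})\psi^{-\alpha}\leq N\int_\cO|f|^p\psi^{\alpha p-\alpha}.
$$
This is statement $(b)$ for that value of $\theta$.

$(iii)$ For bounded $\cO$ the condition on $\sigma$ cannot be relaxed. If $\sigma\leq-\theta-\alpha p/2$, then $d_y^{-d-\alpha}1_{d_y>R}\notin(\cZ^0)^*$, so the integral defining $Eg$ diverges for some nonnegative $g\in\cZ^0$.

$(iv)$ If $f=0$ in Theorem \ref{thm ell}, then $u$ is smooth in $\cO$ however rough $g$ is. The Sobolev embedding on each Whitney ball gives $d_x^{n+\theta/p-\alpha/2}|D^nu(x)|\leq N\|g\|_{\cZ^\lambda}$ for every $n$.
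\end{rem}

\begin{corollary}[Regularity on $\bR^d$]\label{cor}
Let $\cO$ be bounded, $0\leq\nu\leq\alpha$ and $\theta:=d+(\alpha/2-\nu)p\in I_p(\cO)$. Let $u_0=g=0$. Then the solutions of \eqref{ell} and \eqref{par}, extended by zero, satisfy respectively
$$
\|u\|_{H^\nu_p}\leq N\|f\|_{H^{\nu-\alpha}_p},\qquad \|u\|_{L_p((0,T);H^\nu_p)}\leq N\|f\|_{L_p((0,T);H_p^{\nu-\alpha})}.
$$
For $\nu=\alpha/2$ this applies to all $p$ on $C^1$ sets, and to $|1/p-1/2|\leq1/(4m+2)$ on Lipschitz sets.
\end{corollary}

\begin{proof}
Since $r_j\leq R$ for $x_j\in\cO$, the inequality $\|\sum_{x_j\in\cO}\chi_jv_j\|^p_{H^\nu_p}\leq N\sum_{x_j\in\cO}r_j^{d-\nu p}\|v_j\|^p_{\nu,j}$ is clear for $\nu=0$ and $\nu=2$. Complex interpolation extends it to $0\leq\nu\leq2$. Taking $v_j=\zeta_ju$, we see that extension by zero maps $\cX^\nu=H^\nu_{p,d-\nu p}(\cO)$ into $H^\nu_p$. The dual of this statement for $(p',\alpha-\nu)$ says that restriction maps $H_p^{\nu-\alpha}$ into $\cY^{\nu-\alpha}$. Now apply Theorems \ref{thm par} and \ref{thm ell} with $\gamma=\nu-\alpha$. The last assertion is the case $\theta=d$ of Theorems \ref{thm flat} and \ref{thm lip}.
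\end{proof}

\section{Some properties of exit times and function spaces}\label{sec spaces}

We recall three classical facts (see \cite{Book}). First,
\begin{equation}\label{ball}
\begin{gathered}
\bE_x\tau_{B_r(z)}=c\,(r^2-|x-z|^2)_+^{\alpha/2},\\
\bP_z(X_{\tau_{B_r(z)}}\in dy)=\frac{c\,r^\alpha1_{|y-z|>r}}{(|y-z|^2-r^2)^{\alpha/2}|y-z|^d}\,dy .
\end{gathered}
\end{equation}
Second, if $U$ is bounded and open, $x\in U$, and $w\geq0$ vanishes on $\overline U$, the Ikeda--Watanabe formula reads
\begin{equation}\label{IW}
\bE_xw(X_{\tau_U})=c_d\,\bE_x\int_0^{\tau_U}\!\!\int_{\bR^d}\frac{w(y)}{|X_t-y|^{d+\alpha}}\,dy\,dt .
\end{equation}
Third, Dynkin's formula
\begin{equation}\label{Dynkin}
\bE_xw(X_\tau)=w(x)+\bE_x\int_0^\tau\FL w(X_t)\,dt
\end{equation}
holds for $w\in C_b^2(\bR^d)$ and integrable stopping times $\tau$. For $\tau=\tau_U$ it extends, by \eqref{IW}, to all $w$ which are $C^2$ near $\overline U$ and integrable against $(1+|y|)^{-d-\alpha}$.

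\begin{lem}\label{lem h}
(i) If $U\subset B_r(z)$ is open, $x\in U\cap B_{r/2}(z)$ and $0\leq\delta<\alpha$, then
$$
\bE_x\big[|X_{\tau_U}-z|^\delta;\,|X_{\tau_U}-z|\geq r\big]\leq N(d,\alpha,\delta)\,r^{\delta-\alpha}\,\bE_x\tau_U .
$$
In particular,
\begin{equation}\label{survive}
\bP_x(X_{\tau_{\cO\cap B_r(x)}}\in\cO)\leq Nh(x,r),\qquad x\in\cO.
\end{equation}

(ii) For $x\in\Omega$ we have $c(1\wedge(d_x/r))^\alpha\leq h(x,r)\leq N$. Also, $h(x,r)\approx h(x,r')$ if $r\approx r'$.

(iii) If $\beta<\beta_\cO(q)$ and $K\geq1$, then for all $y\in\bR^d$ and $0<r<KR$,
\begin{equation}\label{cond2}
\int_{B_{Kr}(y)\cap\{0<d_x\leq Kr\}}h(x,r)^q(r/d_x)^\beta dx\leq Nr^d .
\end{equation}
If $\cO$ is bounded, it suffices to verify \eqref{cond} for small $r$.
\end{lem}

\begin{proof}
$(i)$ For $t\geq r$, apply \eqref{Dynkin} to a smooth $w\geq0$ with $w=0$ on $B_{t/2}(z)$, $w=1$ outside $B_t(z)$ and $|\FL w|\leq Nt^{-\alpha}$. This gives $\bP_x(|X_{\tau_U}-z|\geq t)\leq Nt^{-\alpha}\bE_x\tau_U$. Multiply by $(2t)^\delta$ and sum over $t=2^kr$, $k\geq0$.

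$(ii)$ The two bounds follow from \eqref{ball}. The function $r^\alpha h(x,r)$ increases in $r$. The strong Markov property, \eqref{ball} and \eqref{survive} give $h(x,2r)\leq Nh(x,r)$.

$(iii)$ Let $r'=r/K$. Where $d_x\geq r'/2$ the integrand is bounded. The rest of the domain of integration is covered by $N(d,K)$ balls $B_{r'}(z_i)$ with $z_i\in\partial\cO$, and on these we use $(ii)$ and \eqref{cond}. Taking $K$ large proves the last claim.
\end{proof}

For $x\in\cO$ and nonnegative functions $f,v$ on $\Omega$, define
\begin{gather*}
A_rf(x)=r^{\alpha-d}\,1_{d_x\leq16r}\,h(x,r)\int_{\Omega\cap B_{16r}(x)}h(y,r)f(y)\,dy,\qquad A=\sum_{r\in2^{\bZ},\ r<16R}A_r,\\
Jv(x)=\int_\Omega\frac{v(y)}{\rho(x,y)^{d+\alpha}}\,dy,\qquad\rho(x,y)=|x-y|+d_x+d_y .
\end{gather*}
The operator $A$ will control both the Green operator and the tails of $\FL$.

\begin{lem}\label{lem A}
Let $\theta\in I_p(\cO)$. Then
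$$
\|Af\|^p_{\cX^0}\leq N\int_\Omega f^p\psi^{\alpha p-b},\qquad \|Jv\|_{\cY^0}^p\leq N\int_\Omega v^p\psi^{-b}(1+\psi)^\sigma .
$$
\end{lem}

\begin{proof}
Choose $\varepsilon>0$ with $b+\varepsilon p<\beta_\cO(p)$ and $b'+\varepsilon p'<\beta_\cO(p')$. Put $F=\psi^{b'/p'}f$, so that $F^p=f^p\psi^{\alpha p-b}$. If $d_x\leq16r$, then $d_y\leq32r$ on $B_{16r}(x)$, and by \eqref{bb},
$$
d_x^{-b/p}A_rf(x)=r^{-d}h(x,r)\Big(\frac r{d_x}\Big)^{b/p}\int_{\Omega\cap B_{16r}(x)}h(y,r)\Big(\frac r{d_y}\Big)^{b'/p'}F(y)\,dy .
$$
H\"older's inequality and \eqref{cond2} with $(q,\beta)=(p',b'+\varepsilon p')$ give
$$
d_x^{-b}(A_rf(x))^p\leq Nr^{-d}h(x,r)^p\Big(\frac r{d_x}\Big)^b\int_{\Omega\cap B_{16r}(x)}F(y)^p\Big(\frac{d_y}r\Big)^{\varepsilon p}dy .
$$
Only $r\geq d_x/16$ contribute to $Af(x)$, so $(Af(x))^p\leq N\sum_r(r/d_x)^{\varepsilon p}(A_rf(x))^p$. We integrate in $x$ first and use \eqref{cond2} with $(q,\beta)=(p,b+\varepsilon p)$. This yields
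$$
\int_\cO(Af)^p\psi^{-b}\leq N\int_\Omega F(y)^p\sum_{r\geq d_y/32}\Big(\frac{d_y}r\Big)^{\varepsilon p}dy\leq N\int_\Omega F^p .
$$

Next, let $x\in\cO$ and $0<d_y\leq R$. Then $\rho=\rho(x,y)\leq4R$ and $(1+d_y)^\sigma\approx1$. For the dyadic $r$ with $r\leq\rho<2r$, Lemma \ref{lem h}$(ii)$ gives
$$
\rho^{-d-\alpha}\leq Nd_x^{-\alpha}d_y^{-\alpha}r^{\alpha-d}h(x,r)h(y,r).
$$
Hence $J(v1_{\psi\leq R})\leq N\psi^{-\alpha}A(\psi^{-\alpha}v1_{\psi\leq R})$, and the first estimate applies.

If $R<\infty$, we must also treat $v1_{\psi>R}$. By H\"older's inequality and $\sigma>-\theta-\alpha p/2$,
$$
J(v1_{\psi>R})(x)\leq\int_{\psi>R}v\psi^{-d-\alpha}\leq N\Big(\int_\Omega v^p\psi^{-b}(1+\psi)^\sigma\Big)^{1/p}.
$$
Finally, $\int_\cO\psi^{\alpha p-b}<\infty$ by Lemma \ref{lem h}$(ii)$ and $(iii)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem op}]
For $v\in C_c^\infty(\Omega)$ write $\FL v=L_0v+L_1v$ on $\cO$, where
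$$
L_0v=\sum_{x_k\in\cO}\chi_k\FL(\zeta_kv),\qquad L_1v=\sum_k(1-\chi_k)\FL(\zeta_kv).
$$
Since $\|\FL w\|_{\gamma,k}\leq Nr_k^{-\alpha}\|w\|_{\gamma+\alpha,k}$, \eqref{synth} gives $\|L_0v\|_{\cY^\gamma}\leq N\|v1_\cO\|_{\cX^{\gamma+\alpha}}$.

Let $x\in\cO\setminus3Q_k$. Then $\FL(\zeta_kv)(x)=c_d\int\zeta_k(y)v(y)|x-y|^{-d-\alpha}dy$. Multiply the kernel by a cut-off in $y$ which equals $1$ on $2Q_k$ and is supported in $\frac52Q_k$. After rescaling, the duality of $H^\lambda_p$ and $H^{-\lambda}_{p'}$ gives, for every $n\geq0$,
$$
\big|D^n\big((1-\chi_k)\FL(\zeta_kv)\big)(x)\big|\leq Nr_k^d\,\|\zeta_kv\|_{\lambda,k}\,|x-x_k|^{-d-\alpha-n}.
$$
Moreover $d_x\leq\rho(x,y)\leq N|x-x_k|$ for $y\in Q_k$. Thus $\psi^n|D^nL_1v|\leq NJV$ on $\cO$, where $V=\sum_k\|\zeta_kv\|_{\lambda,k}1_{Q_k}$. By Lemma \ref{lem A},
\begin{equation}\label{L1}
\|L_1v\|_{\cY^\gamma}\leq N\big(\|v1_\cO\|_{\cX^\lambda}+\|v1_{\ext}\|_{\cZ^\lambda}\big)\qquad\text{for all }\gamma,\lambda\in\bR .
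\end{equation}
So $v\mapsto(\FL v)|_\cO$ is bounded on test functions from $\cX^{\gamma+\alpha}$ to $\cY^\gamma$, and from $\cZ^\lambda$ to $\cY^\gamma$. Since $\int v\,\FL\phi=\int_\cO\phi\,\FL v$, all the assertions follow by density.
\end{proof}

\begin{lem}\label{lem comm}
Let $\theta\in I_p(\cO)$, $\mu\in\bR$ and $u\in\cX^\mu$. Then
$$
\sum_{x_j\in\cO}r_j^{\theta+\alpha p/2}\,\|\zeta_jLu-\FL(\zeta_ju)\|^p_{\mu-\alpha+1,j}\leq N\|u\|^p_{\cX^\mu}.
$$
\end{lem}

\begin{proof}
By density we may take $u\in C_c^\infty(\cO)$. Since $\chi_k\zeta_k=\zeta_k$,
$$
\zeta_jLu-\FL(\zeta_ju)=\zeta_jL_1u-\sum_{k:\,5Q_k\cap5Q_j\neq\emptyset}[\FL,\zeta_j\chi_k](\zeta_ku).
$$
The first term is controlled by \eqref{L1}. For the others, split $|\xi|^\alpha=\chi(\xi)|\xi|^\alpha+(1-\chi(\xi))|\xi|^\alpha$. By Mikhlin's theorem the first multiplier maps $H^\mu_p$ into every $H_p^{\mu'}$. The second belongs to the symbol class $S^\alpha_{1,0}$, so its commutator with a function $a\in C_b^\infty$ has order $\alpha-1$. Therefore $[\FL,a]$ maps $H^\mu_p$ to $H_p^{\mu-\alpha+1}$, with norm controlled by finitely many derivatives of $a$. By scaling,
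$$
\|[\FL,\zeta_j\chi_k](\zeta_ku)\|_{\mu-\alpha+1,j}\leq Nr_k^{-\alpha}\|\zeta_ku\|_{\mu,k}.
$$
It remains to sum over $j$ and $k$.
\end{proof}

\section{Representation of solutions and zero-th order estimates}

The operators $P_t$ and $G$ have nonnegative symmetric kernels. We denote the kernel of $G$ by $G(x,y)$. For $f\geq0$ the function $Gf$ vanishes outside $\cO$, and for open $U\subset\cO$ the strong Markov property gives
\begin{equation}\label{markov}
Gf(x)=\bE_x\int_0^{\tau_U}f(X_t)\,dt+\bE_xGf(X_{\tau_U}).
\end{equation}
Put $\omega_{x,r}(y)=r^\alpha(r+|y-x|)^{-d-\alpha}$. The first lemma is a form of the upper estimate in \cite{BKK}.

\begin{lem}\label{lem upper}
If $x\in\cO$ and $f\geq0$ vanishes on $B_{4r}(x)$, then
$$
Gf(x)\leq N(d,\alpha)\,h(x,r)\int_{\bR^d}\omega_{x,r}\,Gf .
$$
\end{lem}

\begin{proof}
Let $u=Gf$, $y\in\cO\cap B_{2r}(x)$ and $r<t<2r$. By \eqref{markov}, and since $u=0$ outside $\cO$,
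$$
u(y)=\bE_yu(X_{\tau_{\cO\cap B_t(y)}})\leq\bE_yu(X_{\tau_{B_t(y)}}).
$$
Averaging over $t\in(r,2r)$ removes the singularity of the kernel in \eqref{ball} and gives $\sup_{B_{2r}(x)}u\leq N\int\omega_{x,r}u$.

Now let $U=\cO\cap B_r(x)$, so that $u(x)=\bE_xu(X_{\tau_U})$. On the event $X_{\tau_U}\in B_{2r}(x)$ use the preceding bound and \eqref{survive}. On its complement use \eqref{IW}.
\end{proof}

\begin{lem}\label{lem occ}
If $I_p(\cO)\neq\emptyset$, then $G1_{B_r(z)}\leq Nr^\alpha$ for all $z\in\partial\cO$ and $r>0$.
\end{lem}

\begin{proof}
If $d>\alpha$, use $G(x,y)\leq N|x-y|^{\alpha-d}$. If $r\geq R$, use \eqref{ball}. So let $d=1\leq\alpha$ and $r<R$, and take $\theta\in I_p(\cO)$.

By \eqref{bb} we have $\max\{b,b'\}\geq1$. Hence \eqref{cond} holds with some $\beta>1$ and some $q\in\{p,p'\}$. Chebyshev's inequality and \eqref{survive} give $\bP_y(\tau_\cO>r^\alpha)\leq Nh(y,r)$ for $y\in\cO$. The average of $\bP_y(\tau_\cO>r^\alpha)$ over $y\in B_{\eta r}(z)$ is therefore at most $N\eta^{(\beta-1)/q}$. Fix $\eta\in(0,1)$ so that this is at most $1/2$.

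For $x\in\overline{B_r(z)}$, the density of $X_{r^\alpha}$ under $\bP_x$ is at least $c/r$ on $B_r(z)$. Thus $\bP_x(\tau_\cO\leq2r^\alpha)\geq c$. Let $S_n=\sup_x\bE_x\int_0^{\tau_\cO\wedge n}1_{B_r(z)}(X_t)\,dt$. The strong Markov property at the first entrance into $\overline{B_r(z)}$ gives $S_n\leq2r^\alpha+(1-c)S_n$. Let $n\to\infty$.
\end{proof}

\begin{lem}\label{lem zero}
Let $\theta\in I_p(\cO)$. Then $G:\cY^0\to\cX^0$ and $\cT:\bY^0\to\bX^0$ are bounded, uniformly in $T$. Moreover, $LGf=-f$ for $f\in\cY^0$. For $f\in\bY^0$, the function $u=\cT f$ belongs to $\frH^0$ and satisfies $u(0)=0$ and $u_t=Lu+f$.
\end{lem}

\begin{proof}
\textbf{1.} Let $f\geq0$, $x\in\cO$ and $r>d_x/16$. By Lemma \ref{lem occ},
$$
G\omega_{x,r}\leq N\sum_{k\geq0}r^\alpha(2^kr)^{-d-\alpha}G1_{B_{2^kr}(x)}\leq Nr^{\alpha-d}.
$$
Inserting this into \eqref{markov} with $U=\cO\cap B_r(y)$ and using \eqref{survive}, we get $G\omega_{x,r}(y)\leq Nr^{\alpha-d}h(y,r)$ for all $y\in\cO$. Put $f_r(y)=f(y)1_{4r\leq|y-x|<8r}$. Lemma \ref{lem upper} and the symmetry of $G$ give
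$$
Gf_r(x)\leq Nh(x,r)\int_\cO f_r\,G\omega_{x,r}\leq NA_rf(x).
$$
Here $f_r=0$ unless $4r\leq R$. Summing over dyadic $r>d_x/16$, we obtain
$$
Gf(x)\leq NAf(x)+\int_\cO k(x,y)f(y)\,dy,\qquad k(x,y)=G(x,y)1_{|x-y|<d_x/2}.
$$
Lemma \ref{lem A} bounds the first term. Where $k\neq0$ we have $d_x\approx d_y$, and Lemma \ref{lem occ} gives $\int k\,dy\leq Nd_x^\alpha$ and $\int k\,dx\leq Nd_y^\alpha$. By H\"older's inequality,
$$
\int_\cO d_x^{-b}\Big(\int_\cO kf\,dy\Big)^pdx\leq N\iint k(x,y)\,d_y^{\alpha(p-1)-b}f(y)^p\,dx\,dy\leq N\|f\|^p_{\cY^0}.
$$
Hence $G$ is bounded.

\textbf{2.} For $f\in\bY^0$ put $F(y)=\|f(\cdot,y)\|_{L_p(0,T)}$. By Minkowski's inequality,
$$
\|\cT f(\cdot,x)\|_{L_p(0,T)}\leq\int_0^\infty P_sF(x)\,ds=GF(x).
$$
The bound for $\cT$ now follows from Step 1 and Fubini's theorem.

\textbf{3.} Let $\phi\in C_c^\infty(\cO)$. Formula \eqref{Dynkin} with $\tau=t\wedge\tau_\cO$ gives $P_t\phi=\phi+\int_0^tP_sL\phi\,ds$ on $\cO$. By \eqref{selfdual}, $L\phi\in\cY_*^0$ and $G|L\phi|\in\cX_*^0$, which justifies the uses of Fubini's theorem below. Since $|P_t\phi|\leq N(\phi)t^{-d/\alpha}$, letting $t\to\infty$ gives $GL\phi=-\phi$ a.e. Therefore $(Gf,L\phi)=-(f,\phi)$. Likewise,
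$$
\int_0^t(\cT f(s),L\phi)\,ds=\int_0^t(f(s),P_{t-s}\phi-\phi)\,ds=(\cT f(t),\phi)-\int_0^t(f(s),\phi)\,ds .
$$
Together with Lemma \ref{lem op}, this proves the last assertion.
\end{proof}

The following lower bounds will be used for Theorem \ref{thm nec}.

\begin{lem}\label{lem lower}
Let $B_{4t}(a)\subset\cO$ and $f\geq0$. Then
\begin{equation}\label{harnack}
\int_{\bR^d}\omega_{a,t}\,Gf\leq N(d,\alpha)\,t^{-d}\int_{B_t(a)}Gf .
\end{equation}
If moreover $x\in\cO$, $d_x<t$ and $|x-a|\leq2Kt$, then
\begin{equation}\label{lower}
Gf(x)\geq c(d,\alpha,K)\,t^{\alpha-d}h(x,t)\int_{B_t(a)}f .
\end{equation}
\end{lem}

\begin{proof}
For $y\in B_t(a)$, \eqref{markov} with $U=B_{t/2}(y)$ and \eqref{ball} give
$$
Gf(y)\geq c\int_{|w-y|>t/2}\omega_{a,t}(w)Gf(w)\,dw.
$$
For each $w$, the points $y$ with $|w-y|>t/2$ fill at least half of $B_t(a)$. Integrating in $y$ proves \eqref{harnack}.

Next, $|x-a|>3t$, so the closure of $U=\cO\cap B_t(x)$ does not meet $B_{2t}(a)$. By \eqref{markov}, \eqref{IW} and symmetry,
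$$
Gf(x)\geq ct^{-d}h(x,t)\int_{B_{2t}(a)}Gf=ct^{-d}h(x,t)\int_\cO f\,G1_{B_{2t}(a)}.
$$
By \eqref{ball}, $G1_{B_{2t}(a)}\geq ct^\alpha$ on $B_t(a)$.
\end{proof}

\section{Proofs of the main results}

We use maximal regularity on $\bR^d$ (see e.g. \cite{MP}). For $F\in L_p((0,T);H_p^\gamma)$ and $w_0\in B_p^{\gamma+\alpha-\alpha/p}$, the problem $w_t=\FL w-w+F$, $w(0)=w_0$, has a unique solution $w\in L_p((0,T);H_p^{\gamma+\alpha})$. Its norm is bounded by the norms of the data, uniformly in $T$. After scaling, the solution of
\begin{equation}\label{whole}
w_t=\FL w-r_j^{-\alpha}w+F,\qquad w(0)=w_0,
\end{equation}
satisfies
\begin{multline}\label{MR}
\int_0^T\big(\|w\|^p_{\gamma+\alpha,j}+r_j^{\alpha p}\|w_t\|^p_{\gamma,j}\big)dt\\
\leq Nr_j^{\alpha p}\int_0^T\|F\|^p_{\gamma,j}\,dt+Nr_j^\alpha\|w_0(x_j+r_j\cdot)\|^p_{B_p^{\gamma+\alpha-\alpha/p}}.
\end{multline}

\begin{lem}[Higher regularity]\label{lem reg}
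Let $\theta\in I_p(\cO)$ and $\mu,\gamma\in\bR$.

(i) Suppose that $u\in\frH^\mu$, $u(0)=0$ and $f:=u_t-Lu\in\bY^\gamma$. Then $u\in\frH^{\gamma+\alpha}$ and $\|u\|_{\frH^{\gamma+\alpha}}\leq N(\|u\|_{\bX^\mu}+\|f\|_{\bY^\gamma})$.

(ii) Suppose that $u\in\cX^\mu$ and $f:=-Lu\in\cY^\gamma$. Then $u\in\cX^{\gamma+\alpha}$ and $\|u\|_{\cX^{\gamma+\alpha}}\leq N(\|u\|_{\cX^\mu}+\|f\|_{\cY^\gamma})$.
\end{lem}

\begin{proof}
By iteration we may assume $\gamma+\alpha\leq\mu+\min\{\alpha,1\}$. For $x_j\in\cO$ set
$$
F_j=\zeta_jf+r_j^{-\alpha}\zeta_ju+\big(\zeta_jLu-\FL(\zeta_ju)\big).
$$
Since $\gamma\leq\mu$ and $\gamma\leq\mu-\alpha+1$, Lemma \ref{lem comm} gives
$$
\sum_{x_j\in\cO}r_j^{\theta+\alpha p/2}\|F_j\|^p_{\gamma,j}\leq N\big(\|f\|^p_{\cY^\gamma}+\|u\|^p_{\cX^\mu}\big),
$$
for almost every $t$ in case $(i)$.

In case $(i)$, $\zeta_ju$ solves \eqref{whole} with $F=F_j$ and $w_0=0$. By uniqueness in $L_p((0,T);H_p^{\mu\wedge(\gamma+\alpha)})$, it satisfies \eqref{MR}. Multiply by $r_j^{\theta-\alpha p/2}$ and sum over $j$.

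In case $(ii)$, $(r_j^{-\alpha}-\FL)(\zeta_ju)=F_j$. Hence $\|\zeta_ju\|_{\gamma+\alpha,j}\leq Nr_j^\alpha\|F_j\|_{\gamma,j}$, and we sum in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm par}]
\textbf{1.} \emph{Existence when $u_0=g=0$.} Let $f\in C_c^\infty((0,T)\times\cO)$. By Lemmas \ref{lem zero} and \ref{lem reg}, $\cT f$ is a solution which lies in every $\frH^\mu$, and for $\gamma\geq0$,
\begin{equation}\label{Test}
\|\cT f\|_{\bX^{\gamma+\alpha}}\leq N\|f\|_{\bY^\gamma}.
\end{equation}
By \eqref{selfdual}, the same holds for $(p',\theta')$. Since $P_t$ is symmetric, the adjoint of $\cT$ is $\cT$ conjugated by the time reversal $t\mapsto T-t$. For $\gamma\leq-\alpha$, the bound $\cT:\bY_*^{-\gamma-\alpha}\to\bX_*^{-\gamma}$ therefore gives \eqref{Test} by duality. For $-\alpha<\gamma<0$, combine the case $\gamma=-\alpha$ with Lemma \ref{lem reg} for $\mu=0$.

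Thus \eqref{Test} holds for all $\gamma$, and Lemma \ref{lem op} bounds the time derivative. General $f\in\bY^\gamma$ are reached by density.

\textbf{2.} \emph{General data.} For $x_j\in\cO$, let $w_j$ solve \eqref{whole} with $F=0$ and $w_0=\zeta_ju_0$. Put $w=\sum_j\chi_jw_j$. Then $w(0)=u_0$, and \eqref{synth} and \eqref{MR} give $\|w\|_{\frH^{\gamma+\alpha}}\leq N\|u_0\|_{\cU^{\gamma+\alpha}}$. By Lemma \ref{lem op}, the free term $f+Eg+Lw-w_t$ is bounded in $\bY^\gamma$ by the norms of the data. Let $v$ be the corresponding solution from Step 1. Then $u=v+w$ solves \eqref{par} and satisfies the estimate.

\textbf{3.} \emph{Uniqueness.} Let $u$ be a solution with zero data. By Lemma \ref{lem reg}, $u\in\frH^\alpha$. Take $\phi\in C_c^\infty((0,T)\times\cO)$. Step 1 for $(p',\theta')$, with time reversed, provides $v\in\bX_*^\alpha$ with $v_t\in\bY_*^0$, $v(T)=0$ and $-v_t=Lv+\phi$.

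The products $u_tv$ and $uv_t$ are integrable on $(0,T)\times\cO$, and $\int_0^T(u_tv+uv_t)\,dt=0$ for a.e. $x$. By density and Lemma \ref{lem op}, $(u,Lv)=(Lu,v)$ for a.e. $t$. Hence $\iint u\phi=\iint(u_t-Lu)v=0$, and so $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm ell}]
Replacing $f$ by $f-Eg$, we may assume $g=0$. For $f\in C_c^\infty(\cO)$ the function $-Gf$ is a solution. The bound $\|Gf\|_{\cX^{\gamma+\alpha}}\leq N\|f\|_{\cY^\gamma}$ follows for $\gamma\geq0$ from Lemmas \ref{lem zero} and \ref{lem reg}, then for $\gamma\leq-\alpha$ by duality, and then for the remaining $\gamma$ from Lemma \ref{lem reg}. Density gives existence.

If $u\in\cX^{\gamma+\alpha}$ and $Lu=0$, then $u\in\cX^\alpha$ by Lemma \ref{lem reg}. For $\phi\in C_c^\infty(\cO)$ we have $G\phi\in\cX_*^\alpha$, so $(u,\phi)=-(u,LG\phi)=-(Lu,G\phi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm nec}]
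Lemma \ref{lem zero} shows that $(a)$ implies $(b)$ and $(c)$. By Fatou's lemma, $(b)$ and $(c)$ extend to all nonnegative $f$. If $f\geq0$ does not depend on $t$, then $\cT f(t)\uparrow Gf$ as $t\to\infty$. Dividing $(c)$ by $T^{1/p}$ and letting $T\to\infty$, we obtain $(b)$.

Assume $(b)$. By the symmetry of $G$, it also holds for $(p',\theta')$. In view of \eqref{selfdual}, it suffices to prove $b<\beta_\cO(p)$. The strict inequality will come from a hole-filling argument.

\textbf{1.} Let $K=4/\kappa$, $z\in\partial\cO$, $0<r<R$ and $t_0=r/K$. Choose $B_{4t_0}(a_0)\subset\cO\cap B_r(z)$, and put
$$
f_0=1_{B_{t_0}(a_0)},\qquad u=Gf_0,\qquad\Phi(t)=\int_{\cO\cap\{\psi<t\}}u^p\psi^{-b}.
$$
By $(b)$, $\Phi(\infty)\leq Nr^{d+\alpha p-b}$.

Let $t\leq t_0/2$ and $S_t=\cO\cap\{t\leq\psi<Kt\}$. Take $x\in\cO$ with $d_x<t$. The corkscrew condition with radius $Kt$, at a boundary point nearest to $x$, gives a ball $B_{4t}(a)\subset\cO$ with $|x-a|\leq2Kt$ and $B_t(a)\subset S_t$. Moreover, $f_0=0$ on $B_{4t}(x)$, because $\psi<5t<3t_0$ there. Applying Lemma \ref{lem upper}, \eqref{harnack} and \eqref{lower} in turn, we find
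$$
u(x)\leq Nh(x,t)\int\omega_{a,t}\,u\leq Nh(x,t)\,t^{-d}\int_{B_t(a)}u\leq Nt^{-\alpha}G(u1_{S_t})(x).
$$
Now $(b)$, applied to $u1_{S_t}$, gives $\Phi(t)\leq N_0(\Phi(Kt)-\Phi(t))$, with $N_0$ independent of $z,r,t$. Thus $\Phi(t)\leq\frac{N_0}{N_0+1}\Phi(Kt)$. By iteration there is $\varepsilon>0$, independent of $z$ and $r$, such that
$$
\Phi(t)\leq N(t/r)^{2\varepsilon}r^{d+\alpha p-b},\qquad0<t\leq t_0 .
$$
By \eqref{lower}, $u(x)\geq cr^\alpha h(x,r)$ if $x\in\cO\cap B_r(z)$ and $d_x<t_0$. We sum over $t=2^{-k}t_0$, and use $h\leq N$ where $d_x\geq t_0$. The result is
\begin{equation}\label{inner}
\int_{\cO\cap B_r(z)}h(x,r)^p(r/d_x)^{b+\varepsilon}dx\leq Nr^d .
\end{equation}

\textbf{2.} It remains to treat $\ext\cap B_r(z)$, where the integrand equals $(d_y/r)^\nu$ with $\nu=\alpha p-b-\varepsilon$. For each $y$ in this set, the corkscrew condition gives a ball of radius $\kappa d_y/2$ in $\cO\cap B_{2d_y}(y)$ on which $\kappa d_y/2\leq d_x\leq d_y$. Hence
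$$
d_y^\nu\leq N\int_{\cO\cap B_{3r}(z)}1_{|x-y|\leq4d_x/\kappa}\,d_x^{\nu-d}\,dx .
$$
Integrating in $y$, we get
$$
\int_{\ext\cap B_r(z)}d_y^\nu\,dy\leq N\int_{\cO\cap B_{3r}(z)}d_x^\nu\,dx\leq Nr^{d+\nu}.
$$
The last step uses \eqref{inner}, the lower bound for $h$, and the covering from the proof of Lemma \ref{lem h}$(iii)$. Therefore $\beta_\cO(p)\geq b+\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm flat} and \ref{thm lip}]
Put $\mathfrak d(q)=1+\alpha q/2-\beta_\cO(q)$. Then \eqref{Ip} becomes
$$
I_p(\cO)=\big(d-1+\mathfrak d(p),\ d-1+p-(p-1)\mathfrak d(p')\big).
$$
Lemma \ref{lem flat} gives $\mathfrak d\leq0$, which proves Theorem \ref{thm flat}.

For Lipschitz sets, Lemmas \ref{lem liplow} and \ref{lem lipup}$(i)$ give $\mathfrak d(q)=0$ for $q\leq2$, and $0\leq\mathfrak d(q)<m(q-2)$ for $q>2$. By Lemma \ref{lem lipup}$(ii)$, for $q>2$ there are Lipschitz domains with $\mathfrak d(q)$ arbitrarily close to $m(q-2)$. Since $(p-1)(p'-2)=2-p$, Theorem \ref{thm lip} follows.
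\end{proof}

\appendix

\section{Auxiliary results}

Here we estimate $\beta_\cO$. We write $B_r=B_r(0)$.

\begin{lem}\label{lem flat}
Under the assumptions of Theorem \ref{thm flat}, $\beta_\cO(q)\geq1+\alpha q/2$.
\end{lem}

\begin{proof}
Fix $\delta\in(0,\alpha/2)$ and $\varepsilon\in(0,1)$. We show that
\begin{equation}\label{two}
h(x,r)\leq N(d_x/r)^\delta,\qquad|B_r(z)\cap\{\psi<tr\}|\leq Nt^{1-\varepsilon}r^d
\end{equation}
for $0<d_x<r$, $z\in\partial\cO$, $0<t\leq1$ and all small $r$ (all $r$ if $\cO$ is convex). This gives $\beta_\cO(q)\geq1-\varepsilon+\delta q$, and hence the lemma.

\textbf{1.} Let $0\in\partial\cO$, $\eta\leq1/2$ and $r\leq r_\eta$. Put
$$
u(x)=\bE_x\tau_{\cO\cap B_r},\qquad S(\varrho)=\sup_{t\geq\varrho}\Big(t^{-\delta}\sup_{B_t}u\Big)<\infty .
$$
For $\varrho\leq r$, the set $U=\cO\cap B_\varrho$ lies in a slab $\{-\eta\varrho<y\cdot e<\varrho\}$. Formula \eqref{ball} for the one-dimensional process $X\cdot e$ gives $\bE_x\tau_U\leq N\eta^{\alpha/2}\varrho^\alpha$ for $x\in\cO\cap B_{\eta\varrho}$. For such $x$, the strong Markov property and Lemma \ref{lem h}$(i)$ give $u(x)\leq(1+N\varrho^{\delta-\alpha}S(\varrho))\,\bE_x\tau_U$. Thus
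$$
(\eta\varrho)^{-\delta}\sup_{B_{\eta\varrho}}u\leq N(d,\alpha,\delta)\,\eta^{\alpha/2-\delta}\big(r^{\alpha-\delta}+S(\varrho)\big).
$$
Fix $\eta$ so that the factor in front of the bracket is at most $1/2$. Since also $u\leq Nr^\alpha$, we obtain $S(\varrho_0)\leq Nr^{\alpha-\delta}+\frac12S(\varrho_0)$ for every $\varrho_0>0$. Hence $u(x)\leq Nr^{\alpha-\delta}|x|^\delta$.

Applying this with radius $2r$ at a boundary point nearest to $x$ proves the first inequality in \eqref{two} on $\cO$. On $\ext$ it is obvious.

\textbf{2.} Let $\eta\in(0,1)$ and $2r\leq r_\eta$. Let $\cC$ be the closed convex hull of $\partial\cO\cap B_r(z)$. If $z_1\in\partial\cO\cap B_r(z)$, then \eqref{flat} in $B_{2r}(z_1)$ shows that $z_1-3\eta re\notin\cC$. Thus $\dist(z_1,\partial\cC)\leq3\eta r$.

The set $\partial\cC$ is the image of $\partial B_{2r}(z)$ under the nearest point projection onto $\cC$, which is $1$-Lipschitz. Therefore $\partial\cO\cap B_r(z)$ is covered by $N_1(d)\eta^{1-d}$ balls of radius $\eta r$ centered on $\partial\cO$. Choose $\eta$ with $N_1\leq\eta^{-\varepsilon}$ and iterate. For every $n$ we get a covering by at most $\eta^{n(1-d-\varepsilon)}$ balls of radius $\eta^nr$. The second inequality in \eqref{two} follows.
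\end{proof}

From now on $d\geq2$, and $\delta_0:=\alpha/2-m$. Thus $\delta_0=(\alpha-1)/2$ if $d=2$ and $\alpha>1$, and $\delta_0=0$ otherwise. Put $\Lambda(x)=(|x|+x^d)^{\delta_0}$, with $\Lambda\equiv1$ if $\delta_0=0$. The exponent $(\alpha-1)/2$ of the slit plane is known (see \cite{MY} and the references there). We verify the explicit formula.

\begin{lem}\label{lem slit}
$\FL\Lambda=0$ outside the ray $\{x'=0,\ x^d\leq0\}$.
\end{lem}

\begin{proof}
Only the case $d=2$, $\alpha>1$ needs proof. On $\bR^2\times(0,\infty)$ let $\mathcal L=\Delta_x+\partial_y^2+\frac{1-\alpha}y\partial_y$, $\varrho=(|x|^2+y^2)^{1/2}$ and $V=\varrho+x^d$. Then $|\nabla V|^2=2V/\varrho$ and $\mathcal LV=(3-\alpha)/\varrho$. Hence $\mathcal L(V^{\delta_0})=0$.

Let $W$ be the Poisson extension of $\Lambda$ for $\mathcal L$ (see \cite{CS}). The function $W-V^{\delta_0}$ is continuous up to $y=0$, vanishes there, and is $O(\varrho^{\delta_0})$. The Poisson extension of $|x|$ is comparable to $\varrho$. Comparing with small multiples of it by the maximum principle, we find $W=V^{\delta_0}$. Off the ray this function is smooth and even in $y$, so
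$$
\FL\Lambda(x)=c\lim_{y\downarrow0}y^{-\alpha}\big(W(x,y)-W(x,0)\big)=0. \qedhere
$$
\end{proof}

Estimate \eqref{square} below is a version of the square estimate of \cite{CFR}. We derive it by comparing energies under a dilation, in the spirit of the difference quotient method of \cite{BN}. Combining it with pointwise decay for $q>2$ is the argument of \cite{MY}.

\begin{lem}\label{lem liplow}
Let $\cO$ be a bounded Lipschitz open set. Then $\beta_\cO(q)\geq1+\alpha q/2$ for $q\leq2$, and $\beta_\cO(q)>1+\alpha q/2-m(q-2)$ for $q>2$.
\end{lem}

\begin{proof}
Let $z\in\partial\cO$, $2r\leq r_0$ and $0<t<1$.

\textbf{1.} We claim that
\begin{equation}\label{square}
\int_{B_r(z)\cap\{0<\psi<tr\}}h(x,r)^2dx\leq Nt^{1+\alpha}r^d .
\end{equation}
The domain of integration has measure at most $Ntr^d$, which settles the part in $\ext$. For the part in $\cO$, use the local coordinates at $z$ and scale so that $r=1$. Put $\ell(x)=x^d-\varphi(x')$, $H=4M+2$, and
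$$
D=\{|x'|<2,\ \varphi(x')<x^d<H\},\qquad D_t=(1-t)D+t(0,H).
$$
If $y=(1-t)x+t(0,H)$ with $x\in D$, then $\ell(y)>t(H-\varphi(x')-M|x'|)\geq2t$. Thus $D_t\subset D\cap\{\ell>2t\}$.

Let $\phi(x)=\bE_x\tau_D$, $\phi_t(x)=\bE_x\tau_{D_t}$, and
$$
\cE(v,w)=\frac{c_d}2\iint\frac{(v(x)-v(y))(w(x)-w(y))}{|x-y|^{d+\alpha}}\,dx\,dy.
$$
It is standard (see \cite{FOT}) that $\phi$ lies in the closure of $C_c^\infty(D)$ in $H_2^{\alpha/2}$, and that $\cE(\phi,v)=\int v$ for all $v$ in this closure. The same holds for $\phi_t$ and $D_t$. Hence, by scaling,
$$
\cE(\phi-\phi_t,\phi-\phi_t)=\int\phi-\int\phi_t=\big(1-(1-t)^{d+\alpha}\big)\int\phi\leq Nt .
$$
On the other hand, $\phi-\phi_t$ vanishes on $\{\ell<0\}$ and equals $\phi$ on $\{\ell\leq2t\}$. Also $\int_{\{\ell<0\}}|x-y|^{-d-\alpha}dy\geq c\,\ell(x)^{-\alpha}$ for $x\in D$. Therefore $\int_{\{\ell\leq2t\}}\phi^2\leq Nt^{1+\alpha}$, and this bound is trivial for $t\geq1$. On $\cO\cap B_1$ we have $h(\cdot,1)\leq\phi$ and $\ell\leq(1+M)\psi$, so \eqref{square} follows.

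\textbf{2.} We claim that, for some $\delta\in(\delta_0,\alpha)$,
\begin{equation}\label{decay}
h(x,r)\leq N(d_x/r)^\delta\qquad\text{if }0<d_x<r .
\end{equation}
We may assume $x\in\cO$. Use the local coordinates at a boundary point nearest to $x$. Let $\cC_a=\{y:y^d\leq-a|y|\}$, $a=M/\sqrt{1+M^2}$ and $a<a'<1$. The set $U=\cO\cap B_{2r}$ does not meet $\cC_a$. Put $w_\varepsilon(y)=|y|^\varepsilon\Lambda(y)1_{y\notin\cC_{a'}}$.

On the compact set $\{|y|=1,\ y^d\geq-a\}$, Lemma \ref{lem slit} gives
$$
\FL w_0(y)=-c_d\int_{\cC_{a'}}\frac{\Lambda(\xi)}{|y-\xi|^{d+\alpha}}\,d\xi\leq-c,
$$
and $\FL w_\varepsilon\to\FL w_0$ uniformly there as $\varepsilon\downarrow0$. Fix a small $\varepsilon>0$ and let $\delta=\delta_0+\varepsilon$. By homogeneity, $\FL w_\varepsilon\leq-cr^{\delta-\alpha}$ in $U$. Apply \eqref{Dynkin} on an exhaustion of $U$ by relatively compact open sets. This gives $cr^{\delta-\alpha}\bE_x\tau_U\leq w_\varepsilon(x)\leq Nd_x^\delta$, which implies \eqref{decay}.

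\textbf{3.} Consider the integral of $h(x,r)^q$ over $B_r(z)\cap\{0<\psi<tr\}$. For $q\leq2$ it is at most $Nt^{1+\alpha q/2}r^d$, by \eqref{square} and H\"older's inequality. For $q>2$ it is at most $Nt^{1+\alpha+\delta(q-2)}r^d$, by \eqref{square} and \eqref{decay}. Sum over dyadic $t$, and note that $1+\alpha+\delta_0(q-2)=1+\alpha q/2-m(q-2)$.
\end{proof}

For upper bounds we let the process escape from the boundary through a chain of jumps. Given $z\in\partial\cO$ and a unit vector $e_z$, put
$$
U_\varrho(z)=\cO\cap B_{\varrho/2}(z),\qquad V_\varrho(z)=B_{\varrho/4}(z+\varrho e_z).
$$
By \eqref{IW} there is $c_0=c_0(d,\alpha)>0$ such that
\begin{equation}\label{jump}
\bP_x\big(X_{\tau_{U_\varrho(z)}}\in V_\varrho(z)\big)\geq c_0\varrho^{-\alpha}\,\bE_x\tau_{U_\varrho(z)}.
\end{equation}

\begin{lem}\label{lem chain}
Let $0<\eta\leq1/8$ and $\delta,\varrho_1>0$. Let $F\subset\partial\cO$ have positive $k$-dimensional Hausdorff outer measure. Suppose that
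\begin{equation}\label{step}
c_0\,\bE_x\tau_{U_\varrho(z)}\geq\eta^\delta\varrho^\alpha\qquad\text{for all }z\in F,\ \varrho\leq\varrho_1,\ x\in V_{\eta\varrho}(z).
\end{equation}
Then $\beta_\cO(q)\leq d-k+\delta q$.
\end{lem}

\begin{proof}
Fix $r<\min\{\varrho_1,R\}$. Passing to a subset, we may assume $F\subset B_{r/2}(z_0)$ for some $z_0\in\partial\cO$. For $z\in F$ let $a_n$ be the infimum of $\bE_x\tau_{U_r(z)}$ over $x\in V_{\eta^nr}(z)$. Then $a_1\geq cr^\alpha$. The strong Markov property, \eqref{jump} and \eqref{step} give $a_{n+1}\geq\eta^\delta a_n$. Hence $h(x,r)\geq c\varrho^\delta$ on $V_\varrho(z)$ for $\varrho=\eta^nr$, $n\geq1$.

A maximal $3\varrho$-separated subset of $F$ has at least $c\varrho^{-k}$ points. The corresponding balls $V_\varrho(z)$ are disjoint and lie in $B_r(z_0)\cap\{\psi<2\varrho\}$. So, for $\beta\geq0$, the integral in \eqref{cond} over $B_r(z_0)$ is at least $c\varrho^{d-k+\delta q-\beta}$. Let $n\to\infty$.
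\end{proof}

\begin{lem}\label{lem lipup}
(i) Every bounded Lipschitz open set satisfies $\beta_\cO(q)\leq1+\alpha q/2$.

(ii) For all $q>1$ and $\varepsilon>0$ there is a bounded Lipschitz domain with $\beta_\cO(q)\leq1+\alpha q/2-m(q-2)+\varepsilon$.
\end{lem}

\begin{proof}
In each case we show, for any given $\eta\leq1/8$, that
\begin{equation}\label{step2}
\bE_x\tau_{U_\varrho(z)}\geq c_1\eta^{\delta_1}\varrho^\alpha,\qquad z\in F,\ \varrho\leq\varrho_1,\ x\in V_{\eta\varrho}(z),
\end{equation}
with $c_1$ and $\delta_1$ depending only on $d$ and $\alpha$. For any $\delta>\delta_1$, this implies \eqref{step} once $\eta$ is small.

$(i)$ By Rademacher's theorem, $\partial\cO$ has a tangent plane and an inner normal $e_z$ at almost every point. Hence there are $\varrho_1>0$ and a set $F\subset\partial\cO$ of positive $(d-1)$-dimensional outer measure such that $U_\varrho(z)$ contains the ball of radius $\varrho/8$ centered at $z+(\frac18+\frac\eta4)\varrho e_z$, for all $z\in F$ and $\varrho\leq\varrho_1$. The points of $V_{\eta\varrho}(z)$ lie in this ball, at distance at least $\eta\varrho/2$ from its boundary. So \eqref{ball} gives \eqref{step2} with $\delta_1=\alpha/2$. Apply Lemma \ref{lem chain} with $k=d-1$, and let $\delta\downarrow\alpha/2$.

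$(ii)$ Let $k=d-1-2m=(d-1-\alpha)_+$. Take a compact subset $F_0$ of the closed unit ball of $\bR^{d-1}$, and a measure $\mathfrak m$ on $F_0$ with $\mathfrak m(B_t(\xi))\approx t^k$ for $\xi\in F_0$ and $t\leq1$. We use a self-similar Cantor set if $k>0$, and $F_0=\{0\}$ if $k=0$. Consider the bounded Lipschitz domain
$$
\cO=\{x:|x'|<3,\ -M\dist(x',F_0)<x^d<3\},
$$
with $F=F_0\times\{0\}$, $e_z=(0,\dots,0,1)$ and $\varrho_1=1$. We prove \eqref{step2} with $\delta_1=\delta_0$ for $M\geq M(\eta)$. This suffices, because $d-k+\delta_0q=1+\alpha q/2-m(q-2)$.

\emph{Case $\alpha\leq d-1$.} Here $\delta_0=0$ and $k+1=d-\alpha$. Let $\mathfrak n$ be the restriction of $\mathfrak m(dy')\,dy^d$ to $B_\varrho(z)\cap\{y^d\leq0\}$, and let
$$
W(y)=\int|y-\xi|^{\alpha-d}\,\mathfrak n(d\xi).
$$
On $V_{\eta\varrho}(z)$ we have $W\leq N\eta^{\alpha-d}$. A point $y\in B_{\varrho/2}(z)\setminus\cO$ is within $\varrho/(2M)$ of $F_0\times(-\infty,0]$. Thus $\mathfrak n(B_t(y))\geq ct^{d-\alpha}$ for $\varrho/M\leq t\leq\varrho/2$, and so $W(y)\geq c\log(M/2)$. These constants do not depend on $M$ or $\eta$.

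Riesz potentials are excessive for $X$. Hence, with $U=U_\varrho(z)$ and $x\in V_{\eta\varrho}(z)$,
$$
\bP_x\big(X_{\tau_U}\in B_{\varrho/2}(z)\big)\leq N\eta^{\alpha-d}/\log(M/2).
$$
By \eqref{ball} and the strong Markov property,
$$
c\varrho^\alpha\leq\bE_x\tau_{B_{\varrho/2}(z)}\leq\bE_x\tau_U+N\varrho^\alpha\,\bP_x\big(X_{\tau_U}\in B_{\varrho/2}(z)\big).
$$
For large $M$ this gives \eqref{step2}.

\emph{Case $d=2$, $\alpha>1$.} Here $F=\{0\}$, and by scaling we may take $\varrho=1$. If $M\geq1/\eta$, the set $U=\{y\in B_{1/2}:|y|+y^d>\eta\}$ is contained in $\cO$. For $x\in V_\eta(0)$ we have $|x|+x^d>3\eta/2$ and $|x|<1/4$. By Lemma \ref{lem slit}, \eqref{Dynkin} and Lemma \ref{lem h}$(i)$,
$$
(3\eta/2)^{\delta_0}\leq\Lambda(x)=\bE_x\Lambda(X_{\tau_U})\leq\eta^{\delta_0}+N(\alpha)\,\bE_x\tau_U .
$$
This gives \eqref{step2}.
\end{proof}

\end{document}
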